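\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\setlist[enumerate]{itemsep=.2em,topsep=.2em,leftmargin=1.25em,itemindent=2.0em}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\o}{{\mathcal O}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\bir}{\operatorname{Bir}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\aff}{\mathrm{aff}}
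\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\ga}{{\mathbb G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Groups containing the translations of a vector bundle]{Algebraic groups containing the translations of a vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a vector bundle of rank $r$ on a projective variety $X$. We study the algebraic groups
$$
H^0(X,E)\subset G\subset \operatorname{Bir}(X\times{\mathbb P}^r).
$$
For $r=1$, every connected $G$ that also contains the scalars acts linearly on a cone. This extends a theorem of Koll\'ar to all line bundles with a nonzero section. For any $r$, if $X$ is smooth and $E$ is ample and globally generated, then $G$ preserves the projection to $X$, unless $X={\mathbb P}^n$ and ${\mathcal O}(1)$ is a quotient of $E$.

More generally, we determine exactly which connected, unipotent groups of birational maps have their orbits permuted by every larger algebraic group. The characteristic is arbitrary.
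\end{abstract}

\maketitle

By the classifications of Enriques and Umemura, a connected, algebraic subgroup of the complex Cremona group $\bir(\p^n)$ lies in a maximal one if $n\leq 3$; see \cite{Ume88, BFT23}. The corresponding statement fails for $C\times\p^n$, where $C$ is a non-rational curve \cite{Fon24, FZ23}. It also fails for $\p^n$, by \cite{FFZ} if $n\geq 5$ and by \cite{Kol24} if $n=4$. The counterexamples come from a description of the groups that contain the automorphism group of an unstable $\p^1$-bundle. For recent classification results in dimension 3, see \cite{FZ26}.

The most general such description that we know is due to Koll\'ar \cite[Thm.1]{Kol24}. It assumes that $X$ is smooth and projective, $\aut^\circ(X)$ is a maximal, connected, algebraic subgroup of $\bir(X)$, $L$ is very ample and $\aut^\circ(X)$-linearized, and $(X,L)\not\cong(\p^n,\o(1))$. The conclusion is that each connected, algebraic group containing $\aut^\circ\bigl(\p_X(\o_X{\oplus}L)\bigr)$ lies in some $\aut^\circ\bigl(\p_X(\o_X{\oplus}L(D))\bigr)$, with $D$ effective and invariant. Behind it is the expectation, stated as \cite[Principle~9]{Kol24}, that a normal, unipotent subgroup with small orbits should persist, with the same orbits, in every larger group.

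We remove the hypotheses of this theorem and extend it to bundles of any rank. The main group theoretic result is Theorem~\ref{U.thm}. It gives a necessary and sufficient condition for a connected, unipotent group to persist in every algebraic group that contains it, with no restriction on the dimension of the orbits. We begin with the results on bundles.

We work over an algebraically closed field $k$ of any characteristic. If $E$ is a vector bundle of rank $r$ on $X$, then $\p_X(\o_X{\oplus}E)$ denotes the bundle of lines in $\o_X{\oplus}E$. It contains the total space of $E$ as an open subset. Sections of $E$ act on this by translations and $\gm$ acts by scalars, so $H^0(X,E)\rtimes\gm\subset\bir(X\times\p^r)$. If $L'$ is an ample line bundle on a normal, projective variety $X'$, then
$$
C(X',L'):=\proj\Bigl(\bigl(\oplus_{m\geq 0}H^0(X',L'^m)\bigr)[y]\Bigr),\qquad \deg y=1,
$$
is the cone obtained by adding a vertex to the total space of $L'$.

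\begin{thm}\label{cone.thm} Let $X$ be a normal, projective variety, $L$ a line bundle with $H^0(X,L)\neq 0$, and
$$
H^0(X,L)\rtimes\gm\subset G\subset\bir(X\times\p^1)
$$
a connected, algebraic subgroup.
\begin{enumerate}
\item There is a finite dimensional space $R\supset H^0(X,L)$ of rational sections of $L$ with the following property. Let $X_R$ be the closed image of $X$ under the map given by $R$, and $C_R\subset\p^{\dim R}$ the cone over $X_R$. Then $G$ acts on $C_R$ by projective linear maps, and the natural rational map from the total space of $L$ to $C_R$ is $G$-equivariant.
\item Assume that $|L|$ gives a generically finite map. Then there is a normal, projective $X'$ birational to $X$, and an ample, globally generated line bundle $L'$ on $X'$ with the same generic fiber as $L$, such that
$$
H^0(X,L)\subset H^0(X',L')\qtq{and} G\subset\aut^\circ\bigl(C(X',L')\bigr).
$$
\end{enumerate}
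\end{thm}

Conversely, every group $\aut^\circ\bigl(C(X',L')\bigr)$ as in (\ref{cone.thm}.2) contains $H^0(X,L)\rtimes\gm$, so the answer is complete in the generically finite case. In the other cases (\ref{cone.thm}.1) may describe only the action on a quotient of $X\times\p^1$.

In the next theorem the rank is arbitrary, and $G$ need not be connected or contain the scalars. Thus it applies equally to all $E$-torsors over $X$; for $r=1$ these give the non-split unstable $\p^1$-bundles.

\begin{thm}\label{bundle.thm} Let $X$ be a smooth, projective variety of dimension $n\geq1$, and $E$ an ample, globally generated vector bundle of rank $r$. The following are equivalent.
\begin{enumerate}
\item Every algebraic subgroup $H^0(X,E)\subset G\subset\bir(X\times\p^r)$ preserves the projection to $X$.
\item Every such $G$ has a connected, normal, unipotent subgroup whose general orbits are the fibers of $E\to X$.
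\item Either $X\not\cong\p^n$, or $X\cong\p^n$ and $\o_{\p^n}(1)$ is not a quotient of $E$.
\end{enumerate}
\end{thm}

For bundles that are generically generated by their sections, with no further positivity, the exact analogs of (\ref{bundle.thm}.3) are given by Theorem~\ref{U.thm} and Lemma~\ref{linear.lem}.

If $G$ contains the scalars and (\ref{bundle.thm}.3) holds, then the centralizer $G_0$ of $\gm$ in $G$ acts semilinearly on the generic fiber of $E$. We call such an action {\it irreducible} if it preserves no nonzero, proper $k(X)$-subspace. This is automatic for $r=1$.

\begin{thm}\label{affine.thm} Let $X,E$ be as in Theorem~\ref{bundle.thm}, satisfying (\ref{bundle.thm}.3). Let
$H^0(X,E)\rtimes\gm\subset G\subset\bir(X\times\p^r)$
be a connected, algebraic subgroup such that $G_0$ acts irreducibly. Then there is a normal, projective $X'$ birational to $X$, and a globally generated vector bundle $E'$ on $X'$ with the same generic fiber as $E$, such that
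$$
H^0(X,E)\subset H^0(X',E')\qtq{and} G\subset\aut^\circ\bigl(\p_{X'}(\o_{X'}{\oplus}E')\bigr).
$$
\end{thm}

Without irreducibility $G$ is block triangular; see Proposition~\ref{flag.prop}.

For Corollaries~\ref{kol.cor}--\ref{max.cor} let $X,E$ be as in Theorem~\ref{bundle.thm}, satisfying (\ref{bundle.thm}.3). Let $\aut(X,E)$ be the group of automorphisms of the pair, and $H$ the image of $\aut^\circ(X,E)$ in $\aut(X)$. If $r=1$ then $H$ is the largest connected, linear subgroup of $\aut(X)$. The case $r=1$ of the first corollary contains \cite[Thm.1]{Kol24}.

\begin{cor}\label{kol.cor} Assume that $\aut^\circ(X,E)$ acts irreducibly, and $H$ is maximal among the connected, linear algebraic subgroups of $\bir(X)$. Let $G\subset\bir(X\times\p^r)$ be a connected, algebraic subgroup containing $\aut^\circ\bigl(\p_X(\o_X{\oplus}E)\bigr)$. Then
$$
G\subset H^0(X,E'')\rtimes\aut(X,E'')
$$
for a reflexive sheaf $E''\supset E$ that equals $E$ outside an $H$-invariant divisor. If $r=1$ then $E''=E(D)$ for an effective, $H$-invariant divisor $D$.
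\end{cor}

The second one turns the maximality assumption of \cite[Cor.2]{Kol24} into part of the answer.

\begin{cor}\label{max.cor} Let $E=L$ be a line bundle. Then $\aut^\circ\bigl(\p_X(\o_X{\oplus}L)\bigr)$ is a maximal, connected, algebraic subgroup of $\bir(X\times\p^1)$ iff
\begin{enumerate}
\item $H$ is maximal among the connected, linear algebraic subgroups of $\bir(X)$, and
\item $H^0(X,L)=H^0\bigl(X,L(D)\bigr)$ for every effective, $H$-invariant divisor $D$.
\end{enumerate}
\end{cor}

\begin{exmp} Let $X$ be a flag variety in characteristic 0. It is complete and homogeneous, so it is its only $\aut^\circ(X)$-equivariant model, and $\aut^\circ(X)$ is maximal. Let $E$ be an irreducible, homogeneous bundle under the simply connected cover of $\aut^\circ(X)$. Assume that $E$ is ample, globally generated and satisfies (\ref{bundle.thm}.3). There are no invariant divisors, so by Corollary~\ref{kol.cor} the group $\aut^\circ\bigl(\p_X(\o_X{\oplus}E)\bigr)$ is a maximal, connected, algebraic subgroup of $\bir(\p^{n+r})$. For instance, we can take $E=T_{\p^n}(d)$ with $n\geq2$ and $d\geq0$.
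\end{exmp}

\begin{exmp} Irreducibility is needed in Theorem~\ref{affine.thm}. For $E=L\oplus L^2$, the maps
$$
(z_1,z_2)\mapsto(az_1+s,\ bz_2+cz_1^2+s'z_1+s''),
$$
where $a,b\in k^*$, $c\in k$, $s,s'\in H^0(X,L)$ and $s''\in H^0(X,L^2)$, form a connected, algebraic group. It contains $H^0(X,E)\rtimes\gm$, but it is not linear on the fibers.
\end{exmp}

\section{Groups acting on affine space bundles}

\begin{say}[Conventions]\label{conv.say}
Algebraic groups and their subgroups are reduced, unless we call them group schemes. An algebraic subgroup $G\subset\bir(Y)$ acts regularly on some birational model of $Y$ \cite{Wei55, Ros56}. We give $G$ the group structure for which the action is scheme theoretically faithful. Inclusions between such groups are then closed embeddings; see \cite[Prop.6.1]{RUvS}. If $G$ is connected and linear, the model can be chosen normal and projective \cite{Sum74}.

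We write $G_{\aff}$ for the largest connected, linear subgroup, $R_u(\ )$ for the unipotent radical and $Z(\ )$ for the center. If $G$ is connected then $G=G_{\aff}\cdot Z(G)$ \cite{Ros56}. For a connected group $A$ acting on $Y$, let $Y/A$ denote any variety with function field $k(Y)^A$. This field is algebraically closed in $k(Y)$.
\end{say}

\begin{say}[Generic orbits]\label{orbit.say}
Let $U\subset\bir(Y)$ be connected and unipotent, and set $K:=k(Y)^U$. Some invariant open subset of a regular model has a geometric quotient, and the quotient map has a rational section \cite[Thms.2 and 10]{Ros56}. Its generic fiber is thus a homogeneous space $Y_K\cong U_K/Q$, for some subgroup scheme $Q\subset U_K$. We call $Y_K$ the {\it generic orbit}. It does not depend on the model. Let $\cA_U\subset k(Y)$ be its ring of regular functions; it is preserved by the normalizer of $U$ in $\bir(Y)$.

We say that $y_1,\dots,y_r\in\cA_U$ are {\it triangular coordinates} for $U$ if they give an isomorphism $Y_K\cong\a^r_K$, and
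$$
u^*y_i-y_i\in K[y_1,\dots,y_{i-1}]\qtq{for every} u\in U.
$$
They exist by the next lemma, applied with $A=U$; this goes back to Rosenlicht \cite{Ros63}.

Orbits of unipotent groups on affine varieties are closed \cite[4.10]{Bor91}. So an affine $K$-variety with function field $k(Y)$, on which $U_K$ acts regularly, is the generic orbit. In particular, if $U\subset U'$ are connected, unipotent groups with the same invariants, then $\cA_U=\cA_{U'}$.
\end{say}

\begin{lem}\label{triang.lem} Let $A\subset U$ be a connected, normal subgroup. Then any triangular coordinates for the $U$-action on $Y/A$ are the initial segment of triangular coordinates on $Y$.
\end{lem}

Proof. There is a chain $\{1\}=A_0\subset\cdots\subset A_s=A$ of connected, normal subgroups of $U$ such that $A_i/A_{i-1}\cong\ga$ is central in $U/A_{i-1}$. We may thus assume that $A\cong\ga$ is central.

Let $Y'_K$ be the generic orbit on $Y/A$. Then $Y_K=U_K/Q\to U_K/QA_K=Y'_K$ is a torsor under $\bar A:=A_K/(A_K\cap Q)$, which is either trivial or isomorphic to $\ga$ over $K$. In the first case there is nothing to do. In the second the torsor is trivial, since $Y'_K$ is affine. So $\o(Y_K)=\o(Y'_K)[y]$, and $\bar A$ acts on $y$ by translations. Since $U$ commutes with $\bar A$, each $u^*y-y$ is $\bar A$-invariant, hence in $\o(Y'_K)$. \qed

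\begin{defn}\label{conical.defn} Let $U\subset\bir(Y)$ be connected and unipotent, with field of invariants $K$. We say that $U$ is {\it conical} if there are triangular coordinates $y_1,\dots,y_r$ with $r\geq1$, a subfield $k\subset F\subset K$, and an $x$ transcendental over $F$, such that
$$
K=F(x)\qtq{and} u^*y_1-y_1\in F+kx\qtq{for every}u\in U.
$$
We say that $U$ has a {\it constant quotient} if there are triangular coordinates with $r\geq1$ such that $u^*y_1-y_1\in k$ for every $u\in U$. The trivial group has neither property.
\end{defn}

An element of $\bir(Y)$ permutes the general $U$-orbits iff it preserves the subfield $K$. The main result on such groups is the following.

\begin{thm}\label{U.thm} Let $Y$ be a variety and $U\subset\bir(Y)$ a connected, unipotent, algebraic subgroup.
\begin{enumerate}
\item Every algebraic subgroup $U\subset G\subset\bir(Y)$ permutes the general $U$-orbits iff $U$ is not conical.
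\item Every algebraic subgroup $U\subset G\subset\bir(Y)$ has a connected, normal, unipotent subgroup with the same general orbits as $U$, iff $U$ is not conical and has no constant quotient. In this case $G$ also preserves $\cA_U$.
\end{enumerate}
Both equivalences remain true if only connected, linear groups $G$ are allowed.
\end{thm}

\begin{rem} The idea of playing the center of a unipotent group against the minimal parabolic subgroups is taken from \cite[Lem.15]{Kol24}. There it is used for 1-dimensional orbits, with an induction on the dimension of the group that relies on maximality \cite[Rem.13]{Kol24}. We use induction on $\dim Y$ instead. The hypotheses of \cite[Thm.12]{Kol24} concern a given group that normalizes $U$, while ours concern $U$ alone; we do not claim that Theorem~\ref{U.thm} implies that result.
\end{rem}

We start with two properties of Definition~\ref{conical.defn}.

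\begin{lem}\label{inherit.lem} Let $U, K$ be as above.
\begin{enumerate}
\item Let $U'\supset U$ be connected and unipotent, with the same invariants. If $U'$ is conical then so is $U$.
\item Let $A\subset\bir(Y)$ be a connected, unipotent group that is normalized by $U$ and acts trivially on $K$. If the image of $U$ in $\bir(Y/A)$ is conical then so is $U$.
\end{enumerate}
The same hold for having a constant quotient.
\end{lem}

Proof. Triangular coordinates for $U'$ are triangular coordinates for $U$ by (\ref{orbit.say}), proving (1). For (2), apply (\ref{triang.lem}) to $A\subset UA$, and then use (1). \qed

\begin{lem}\label{commute.lem} Assume that $U\neq\{1\}$ is not conical. Then every connected, unipotent $C\subset\bir(Y)$ that commutes with $U$ acts trivially on $K$.
\end{lem}

Proof. Assume not. Replacing $C$ by a minimal connected subgroup that acts nontrivially on $K$, we may assume that $K$ has transcendence degree 1 over $F:=K^C$. By (\ref{triang.lem}) for $U\subset UC$, there are triangular coordinates $x,y_1,\dots,y_r$ for $UC$ such that $K=F(x)$. By (\ref{orbit.say}), $y_1,\dots,y_r$ are triangular coordinates for $U$.

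For $u\in U$ and $c\in C$ write $u^*y_1=y_1+f_u$ and $c^*y_1=y_1+g_c$, where $f_u,g_c\in F[x]$. Then
$$
y_1+g_c+c^*f_u=c^*u^*y_1=u^*c^*y_1=y_1+f_u+g_c.
$$
So $f_u$ is $C$-invariant, that is, $f_u\in F$. Thus $U$ is conical, a contradiction. \qed

\begin{say}[Proof of (\ref{U.thm}.1), connected groups]\label{conn.pf}
Assume that $U$ is not conical and $G\supset U$ is connected. We show that $G$ preserves $K$, by induction on $\dim Y$. We may assume that $U\neq\{1\}$. The induction is used through the following observation.

\medskip
$(*)$ If $G$ has a nontrivial, connected, normal, unipotent subgroup $A$ that acts trivially on $K$, then $G$ preserves $K$.
\medskip

\noindent Indeed, $G$ acts on $Y/A$, which has smaller dimension. The image of $U$ in $\bir(Y/A)$ has field of invariants $K$, and is not conical by (\ref{inherit.lem}.2).

Since $Z(G)$ preserves $K$, we may assume that $G$ is linear. Choose a Borel subgroup $B\supset U$. Then $G$ is generated by $B$ and the parabolic subgroups of semisimple rank 1 that contain $B$. So we may assume that $G$ has semisimple rank $\leq1$.

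If $G$ is solvable, it has a normal subgroup $A\cong\ga$ that is central in $R_u(G)$. This acts trivially on $K$ by (\ref{commute.lem}), and $(*)$ applies.

Let now $G$ have semisimple rank 1. By the solvable case, $B$ preserves $K$. By (\ref{inherit.lem}.1) we may replace $U$ by the largest connected subgroup of $R_u(B)$ that acts trivially on $K$. If $G$ is reductive, we are done by (\ref{reductive.lem}). Otherwise let $A\subset Z\bigl(R_u(G)\bigr)$ be minimal among the nontrivial, connected, normal subgroups of $G$. Then $A\subset U$ by (\ref{module.lem}), and $(*)$ applies again. \qed
\end{say}

\begin{say}[Proof of (\ref{U.thm}.1), disconnected groups]
Let $U_1,U_2$ be connected, non-conical subgroups of a connected, unipotent $W\subset\bir(Y)$. Assume that their general orbits have the same dimension. We claim that they have the same invariants. This is clear if the orbits are points. Otherwise a central $\ga\subset W$ acts trivially on both fields of invariants by (\ref{commute.lem}). We pass to $Y/\ga$, and conclude by (\ref{inherit.lem}.2) and induction on $\dim Y$.

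Assume that $U$ is not conical, and let $G\supset U$ be any algebraic group. Given $g\in G$, there is an $h\in G_{\aff}$ such that $U$ and $(hg)U(hg)^{-1}$ lie in the same maximal, connected, unipotent subgroup of $G_{\aff}$. By the claim, $hg$ preserves $K$. So does $h$ by (\ref{conn.pf}), hence so does $g$. \qed
\end{say}

\begin{say}[Proof of (\ref{U.thm}.2), sufficiency]
Assume that $U$ is not conical and has no constant quotient. Let $N\subset G$ be generated by the $G$-conjugates of $U$. It is connected, linear and normal. Since $G$ preserves $K$, the group $N$ acts trivially on $K$. Set $\bar U:=R_u(N)$; it is normal in $G$.

On $Y':=Y/\bar U$ the group $N$ acts through a reductive group $N'$. Let $U'\subset N'$ be a maximal, connected, unipotent subgroup containing the image of $U$. Then $k(Y')^{U'}=k(Y')^{N'}=K$. If $k(Y')\neq K$ then $U'$ has a constant quotient by (\ref{constant.lem}), and so does $U$ by (\ref{inherit.lem}). Therefore $k(Y)^{\bar U}=K$. Finally $\cA_U=\cA_{U\bar U}=\cA_{\bar U}$ is preserved by $G$. \qed
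\end{say}

\begin{say}[Proof of (\ref{U.thm}), necessity]\label{nec.pf}
Note that, for each $i$, the functions $u^*y_i-y_i$ span a finite dimensional $k$-vector space as $u$ varies in $U$.

Assume first that $U$ is conical. Multiplying $y_2,\dots,y_r$ successively by nonzero elements of $F[x]$, we achieve that
$$
u^*y_i-y_i\in\cA_{i-1}:=F[x,y_1,\dots,y_{i-1}]\qtq{for}i\geq2.
$$
Choose a finite dimensional $k$-subspace $M_1\subset F$ such that $u^*y_1-y_1\in M_1+kx$ for every $u$. Let $G_1:=M_1^2\rtimes\GL_2(k)$ act on $\cA_1=F[x,y_1]$ by affine substitutions in $x,y_1$. Suppose that $G_{i-1}$ is a connected, linear algebraic group acting locally finitely on $\cA_{i-1}$. Choose a finite dimensional, $G_{i-1}$-invariant $k$-subspace $M_i\subset\cA_{i-1}$ containing all the $u^*y_i-y_i$. Let $G_i\cong M_i\rtimes G_{i-1}$ consist of the automorphisms of $\cA_i$ that restrict to an element of $G_{i-1}$, and send $y_i$ into $y_i+M_i$. At the end we get a connected, linear algebraic group $U\subset G_r\subset\bir(Y)$. Some element of $G_r$ interchanges $x$ and $y_1$, so $G_r$ does not preserve $K$. Hence no normal subgroup of $G_r$ has field of invariants $K$.

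Assume next that $U$ has a constant quotient. Take a new variable $w_0$ of degree 1, fixed by $U$, and set $w_i:=w_0^{d_i}y_i$. Here $d_1=1$, and the other $d_i$ are successively chosen so large that $u^*w_i-w_i\in K[w_0,\dots,w_{i-1}]$ for every $u$. Repeat the above construction, starting with $\GL_2(k)$ acting on $K[w_0,w_1]$, and taking $M_i$ homogeneous of degree $d_i$. The resulting group acts on the graded ring $K[w_0,\dots,w_r]$, hence on $k(Y)$. Its image $G\subset\bir(Y)$ contains $U$, and acts on $K(y_1)$ through a surjection onto $\PGL_2(k)$. So every connected, normal, unipotent subgroup of $G$ fixes $y_1\notin K$. \qed
\end{say}

\section{Lemmas on reductive groups}

We keep the notation $K=k(Y)^U$. The following three lemmas were used above; their proofs do not rely on Theorem~\ref{U.thm}.

\begin{lem}\label{reductive.lem} Let $G\subset\bir(Y)$ be connected and reductive of semisimple rank 1, and $U\cong\ga$ a maximal, connected, unipotent subgroup. If $G$ does not preserve $K$, then $U$ is conical.
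\end{lem}

Proof. We may assume that $G$ acts regularly. Let $S$ be its derived group; it is $\SL_2$ or $\PGL_2$. Let $T\subset S$ be a maximal torus normalizing $U=\{u_t: t\in k\}$, with root $\alpha$. If the general $S$-orbits are curves, then $K=k(Y)^S$ is preserved by $G$. So the stabilizer $S_z$ of a general point $z$ has dimension $\leq1$.

Choose a triangular coordinate $y$ such that $u_t^*y=y+q(t)$, where $q\in K[t]$ is a monic, additive polynomial. It is separable, since the Frobenius kernel of $U$ does not act trivially. So the stabilizer of a general point in $U$ has $\deg q$ elements. Applying this to the points $gz$ for general $g\in S$, we see that $S_z$ meets a general conjugate of $U$ in $\deg q$ elements.

Assume that $\deg q=1$, so $u_t^*y-y=t\in k$. If $T$ acts nontrivially on $K$, then $K=K^T(x)$ for some $x$ transcendental over $K^T$, and $U$ is conical. Otherwise the general $TU$-orbits are curves. Then $S_z$ meets a general Borel subgroup of $S$ in a 1-dimensional group without nontrivial unipotent elements. So $S_z^\circ$ is a maximal torus that lies in infinitely many Borel subgroups, which is impossible.

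Assume that $\deg q\geq2$. A nontrivial unipotent element of $S$ lies in only one Borel subgroup. Thus $S_z$ is infinite and not contained in a Borel subgroup. Therefore $S_z^\circ$ is a maximal torus, and $S_z$ lies in its normalizer. A unipotent subgroup of $S_z$ injects into the Weyl group, so $\deg q=2$. Hence the characteristic is 2, and $q=t^2+xt$ for some $x\in K^*$.

Each maximal torus contains the scheme theoretic center of $S$. This center thus acts trivially on $Y$, so $S=\PGL_2$, and $\alpha$ generates the character group of $T$. The nontrivial element of $U$ fixing $z$ is $u_{x(z)}$, which shows that $x(hz)=\alpha(h)x(z)$ for $h\in T$. It follows that $K=K^T(x)$, with $x$ transcendental over $K^T$. Since $q(t)\in k+kx$ for $t\in k$, the group $U$ is conical. \qed

\medskip

The last case does occur, for $\PGL_2$ acting on $\sym^2\p^1$ in characteristic 2.

\begin{lem}\label{module.lem} Let $G\subset\bir(Y)$ be connected and linear of semisimple rank 1, with Borel subgroup $B$. Let $\{1\}\neq U\subset R_u(B)$ be connected and not conical. Assume that $B$ preserves $K$, and $U$ is the largest connected subgroup of $R_u(B)$ that acts trivially on $K$. Let $A\subset Z\bigl(R_u(G)\bigr)$ be minimal among the nontrivial, connected, normal subgroups of $G$. Then $A\subset U$.
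\end{lem}

Proof. Assume the contrary; then $A$ acts nontrivially on $K$. By (\ref{commute.lem}) it does not commute with $U$. So $U\not\subset R_u(G)$, hence $U\cdot R_u(G)=R_u(B)$.

Both $U$ and $A$ are normal in $B$, so $A':=(A\cap U)^\circ$ is normal in $B$ and contains $[U,A]$. Thus the images of $U$ and $A$ in $\bir(Y/A')$ commute. The image of $U$ is not conical by (\ref{inherit.lem}.2), so it is trivial by (\ref{commute.lem}). That is,
$$
K=k(Y)^{A'}.\eqno{(\ref{module.lem}.1)}
$$
In particular $F:=k(Y)^A\subset K$. Since $G$ preserves $F$, the group $N$ generated by the $G$-conjugates of $U$ acts trivially on $F$. Note that $N$ maps onto the derived group $S$ of $G/R_u(G)$.

By \cite{McN14}, if a connected, linear algebraic group acts by automorphisms on a connected, unipotent group, then there is an invariant filtration whose factors are vector groups with linear action. (In characteristic 0 this follows from the exponential map.) By minimality, $A$ is therefore a simple $G/R_u(G)$-module. The center acts by scalars, so $A$ is a simple $S$-module, and it is nontrivial. The $U$-fixed vectors in the dual module $A^*$ form a line $kx$, so $[U,A]=\ker x$. Since $[U,A]\subset A'\subsetneq A$, we get that $A'=\ker x$.

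Write the generic $A$-orbit as $A_F/Q$. We claim that $Q$ is trivial. As $A$ is commutative, $Q$ is the kernel of the $A_F$-action, hence it is invariant under $N$, and so under $S$. A nonzero, $S(\bar F)$-invariant subgroup of $A(\bar F)$ contains a nonzero $U$-fixed vector. Using the torus action, it contains the whole highest weight line, so it equals $A(\bar F)$. Thus $Q(\bar F)=0$. If $Q$ is nontrivial, its Lie algebra is a nonzero submodule of $A_F$, hence all of it. Then the Frobenius kernel of $A$ acts trivially on $Y$, contrary to (\ref{conv.say}). This proves the claim.

So we can identify the generic $A$-orbit with $A_F$, and view the elements of $A^*$ as functions on $Y$. Each $u\in U$ acts on $A_F$ by an affine map, whose linear part is conjugation by $u$. Extend $x$ to a basis $x,y_1,\dots,y_r$ of $A^*$ in which $U$ is triangular. Then $K=F(x)$ by (\ref{module.lem}.1), the $y_i$ are triangular coordinates for $U$, and $u^*y_1-y_1\in F+kx$. Thus $U$ is conical, a contradiction. \qed

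\begin{lem}\label{constant.lem} Let $G\subset\bir(Y)$ be connected and reductive, and $U\neq\{1\}$ a maximal, connected, unipotent subgroup. If $G$ acts trivially on $K$, then $U$ has a constant quotient.
\end{lem}

Proof. Let $B=TU$ be a Borel subgroup. There is a chain in $U$ of connected, normal subgroups of $B$, with 1-dimensional factors. For one of its members $A$, the field $k(Y)^A$ has transcendence degree 1 over $K$. Let $y_1$ be a triangular coordinate on $Y/A$; by (\ref{triang.lem}) it is part of triangular coordinates on $Y$. The group $B$ acts on $K[y_1]$ over $K$. So $h^*y_1\in\chi(h)y_1+K$ for $h\in T$, where $\chi$ is a character of $T$. The homomorphism $f:U\to K$ given by $f(u):=u^*y_1-y_1$ satisfies
$$
f(huh^{-1})=\chi(h)f(u).
$$
Suppose that $f$ is nonzero on the root subgroup $U_\beta=\{u_\beta(t): t\in k\}$. We have $f\bigl(u_\beta(\beta(h))\bigr)=\chi(h)f\bigl(u_\beta(1)\bigr)$. Hence $f(U_\beta)\subset k\cdot f\bigl(u_\beta(1)\bigr)$, and $\chi$ is nontrivial but trivial on $\ker\beta$. So $\chi$ is a nonzero rational multiple of $\beta$, which holds for at most one positive root. Thus $f(U)$ lies in a 1-dimensional $k$-subspace of $K$, and it remains to rescale $y_1$. \qed

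\section{Regularizing actions on cones and bundles}

In this section $X$ is any variety, $K:=k(X)$, and $Y:=X\times\a^r$ with fiber coordinates $z_1,\dots,z_r$. For $v\in K^r$ let $\tau_v\in\bir(Y)$ be the translation by $v$. Let $V\subset K^r$ be a finite dimensional $k$-subspace that spans $K^r$ over $K$. We view $V$ as a group of translations; its field of invariants is $K$, and $\cA_V=K[z_1,\dots,z_r]$. Let $T\cong\gm$ be the group of scalars.

\begin{lem}\label{linear.lem} The group $V$ is conical iff there is a nonzero $K$-linear form $\lambda:K^r\to K$, and a presentation $K=F(x)$ as in (\ref{conical.defn}), such that $\lambda(V)\subset F+kx$. It has a constant quotient iff there is a nonzero $\lambda$ such that $\lambda(V)\subset k$.
\end{lem}

Proof. Given $\lambda$, complete it to a linear coordinate system. Conversely, let $y_1\in K[z_1,\dots,z_r]$ be as in (\ref{conical.defn}), and let $W$ be $F+kx$ or $k$, respectively. The linear part $\lambda$ of $y_1$ is nonzero, since $y_1$ is a coordinate. For $v\in V$, the polynomial $y_1(cv)-y_1(0)\in K[c]$ takes values in the $k$-subspace $W$ for every $c\in k$. So all its coefficients are in $W$. The coefficient of $c$ is $\lambda(v)$. \qed

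\begin{say}[The big cell]\label{cell.say}
Let $V\rtimes T\subset G\subset\bir(Y)$ be connected and linear. Let $G_0$ be the centralizer of $T$, and set
$$
R:=\bigl\{g: \lim_{t\to0}tgt^{-1}=1\bigr\},\qquad R^-:=\bigl\{g:\lim_{t\to\infty}tgt^{-1}=1\bigr\},\qquad P:=G_0\ltimes R^-.
$$
These are connected subgroups, and $R\cdot P$ is open in $G$. The analogous statement holds in every connected subgroup normalized by $T$; see \cite[2.1.8]{CGP15}. Note that $V\subset R$.

Let $\bar Y$ be a normal, projective model on which $G$ acts regularly. The locus where $Y\dasharrow\bar Y$ is a local isomorphism is $V$-invariant, and $V$ is transitive on the general fibers. So there is a dense, open, affine $X^\circ\subset X$ such that $Y^\circ:=X^\circ\times\a^r$ is a $V\rtimes T$-invariant, open subset of $\bar Y$. Let $\Sigma\subset\bar Y$ be the closure of $X^\circ\times\{0\}$.
\end{say}

The next lemma is in the spirit of Demazure's description of root subgroups \cite{Dem70}.

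\begin{lem}\label{cell.lem} With the above notation,
\begin{enumerate}
\item $P$ maps $\Sigma$ to itself, and
\item $R$ is the group of translations by a finite dimensional $k$-subspace of $\o(X^\circ)^r$.
\end{enumerate}
\end{lem}

Proof. Since $\Sigma$ is an irreducible component of the fixed locus of $T$, it is preserved by the connected group $G_0$. Let $g\in R^-$ and $\sigma\in X^\circ\times\{0\}$. Then $t(g\sigma)=(tgt^{-1})\sigma$ tends to $\sigma$ as $t\to\infty$. Since $Y^\circ$ is open and $T$-invariant, $g\sigma\in Y^\circ$. The only points of $Y^\circ$ that have a limit in $Y^\circ$ as $t\to\infty$ are the fixed points. So $g\sigma=\sigma$, proving (1).

Let $g\in R$ and $(\xi,z)\in Y^\circ$. Then $t\cdot g(\xi,z)=(tgt^{-1})(\xi,tz)$ tends to $(\xi,0)$ as $t\to0$. So $g(\xi,z)$ is in $Y^\circ$ and lies over $\xi$. Write $g(\xi,z)=\bigl(\xi,\gamma(\xi,z)\bigr)$, where $\gamma$ is polynomial in $z$. Since $tgt^{-1}\to1$, we have
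$$
\lim_{t\to0}t\,\gamma(\xi,z/t)=z.
$$
Thus $\gamma(\xi,z)=z+\gamma(\xi,0)$, and $g$ is a translation. These translations form a $k$-subspace since $R$ is normalized by $T$. It is finite dimensional since the action $R\times Y^\circ\to Y^\circ$ is a morphism. \qed

\medskip

From now on we also view $R$ as a subspace of $K^r$.

\begin{prop}\label{system.prop} Let $r=1$, with fiber coordinate $y$, and let $V\rtimes T\subset G\subset\bir(Y)$ be a connected, algebraic subgroup. Let $R\subset K$ be obtained from $G_{\aff}$ as in (\ref{cell.say}), and set $\Lambda:=R\oplus ky\subset k(Y)$. Then the rational map $\phi:Y\dasharrow\p^{\dim R}$ given by $\Lambda$ is equivariant for a homomorphism of algebraic groups $G\to\PGL_{\dim R+1}$.
\end{prop}

Proof. Assume first that $G$ is linear. Now $\Sigma$ is a Weil divisor. A connected, linear group acts trivially on the class group, so $G(k)$ acts on the complete linear system $|\Sigma|$ by projective linear maps. Let $\Pi\subset|\Sigma|$ be the linear span of the orbit of $\Sigma$. It is $G$-invariant, and spanned by finitely many $g_i\Sigma$. For general $g\in G$ all the $gg_i$ are in $R\cdot P$. By (\ref{cell.lem}) we conclude that $\Pi=g\Pi$ is spanned by the divisors $\tau_f\Sigma$ for $f\in R$.

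Write $\ddiv(y)=\Sigma+\Gamma$, where $\Gamma$ is supported on $\bar Y\setminus Y^\circ$. The connected group $R$ preserves $Y^\circ$, hence every component of its complement. Therefore
$$
\ddiv(y-f)=\tau_f\Sigma+\Gamma\qtq{for} f\in R.
$$
The functions $y-f$ span $\Lambda$. So $\phi$ is the map given by the $G$-invariant linear system $\Pi$.

In general it remains to consider $g\in Z(G)$. It commutes with $T$, so $g^*K=K$ and $g^*y=ay$ for some $a\in K^*$. It commutes with $\tau_f$ for $f\in R$, so $ay+g^*f=a(y+f)$. Thus $g^*$ is multiplication by $a$ on $\Lambda$, and $\phi\circ g=\phi$.

We get a homomorphism $\rho:G(k)\to\PGL_{\dim R+1}(k)$. Choose general points $p_j\in Y$ whose images form a projective frame. Near the identity $\rho(g)$ is determined by the $\phi(gp_j)$, so $\rho$ is a morphism. \qed

\begin{prop}\label{flag.prop} Assume that $V$ is not conical and has no constant quotient. Let $V\rtimes T\subset G\subset\bir(Y)$ be connected and linear. Then $G_0$ acts semilinearly on $K^r$, and there is a $G_0$-invariant flag of $K$-subspaces
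$$
0=E_0\subsetneq E_1\subsetneq\cdots\subsetneq E_s=K^r
$$
such that $G$ acts birationally on each quotient bundle $K^r/E_i$, and maps the fibers of $K^r/E_{i-1}\to K^r/E_i$ to each other by affine linear maps. If $s=1$ then $G=R\rtimes G_0$.
\end{prop}

Proof. By (\ref{U.thm}), $G$ preserves $K$ and $K[z_1,\dots,z_r]$. The group $G_0$ also preserves the grading, so it acts semilinearly. Let $\bar U\subset G$ be as in (\ref{U.thm}.2). Since $\cA_{\bar U}=\cA_V$, the $\bar U$-orbit of a general $\sigma\in X^\circ\times\{0\}$ is the fiber through $\sigma$. By (\ref{cell.lem}.1), $\bar U\cap P$ fixes $\sigma$, and $(\bar U\cap R)(\bar U\cap P)$ is dense in $\bar U$. So $\bar U\cap R$ has a dense orbit on the general fibers. It is normalized by $T$, hence it is a $k$-subspace of $K^r$ that spans $K^r$ over $K$.

The nontrivial group $A:=Z(\bar U)^\circ$ acts trivially on $K$, and commutes with a set of translations that is Zariski dense in $\a^r_K$. So $A$ consists of translations. Being normal in $G$, it is a $k$-subspace. Let $E_1$ be its $K$-span. Then $Y/A$ is the bundle $K^r/E_1$, so $G$ acts on it. For $g\in G$ and $a\in A$ we have $g\circ\tau_a=\tau_{a'}\circ g$, with $a'\in A$ depending linearly on $a$. So $g$ is affine linear on the fibers of $K^r\to K^r/E_1$, and $G_0$ preserves $E_1$. If $E_1\neq K^r$, then the image of $V$ in $K^r/E_1$ satisfies our assumptions by (\ref{linear.lem}), and we continue by induction on $r$.

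If $s=1$ then the elements of $R^-$ are affine linear and fix the zero section. So they commute with $T$, hence $R^-=\{1\}$ and $G=R\rtimes G_0$. \qed

\section{Proofs of Theorems~\ref{cone.thm}--\ref{affine.thm}}

\begin{say}[Normalizing cones]\label{norm.say}
Let $F$ be a function field over $k$, and $0\neq W\subset F$ a finite dimensional $k$-subspace that gives a generically finite map. Let $Z$ be the normalization in $F$ of the closed image, and $M$ the pull-back of $\o(1)$ to $Z$; it is ample and globally generated. The ring $\bigl(\oplus_mH^0(Z,M^m)\bigr)[y]$ is normal, and finite over the subring generated by $W$ and $y$. So $C(Z,M)$ is the normalization in $F(y)$ of the cone given by $W\oplus ky$.
\end{say}

\begin{say}[Proof of Theorem~\ref{cone.thm}]
Trivialize $L$ at the generic point, and apply (\ref{system.prop}) with $V=H^0(X,L)$. The closed image of $\phi$ is $C_R$, which proves (\ref{cone.thm}.1).

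If $|L|$ gives a generically finite map then so does $R$. Let $(X',L')$ be obtained from $R\subset K$ as in (\ref{norm.say}); then $R\subset H^0(X',L')$. The group $G$ acts regularly on $C_R$, compatibly with its birational action on $Y$. So it acts regularly on the normalization of $C_R$ in $k(Y)$, which is $C(X',L')$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{bundle.thm}]
Trivialize $E$ at the generic point, and set $V:=H^0(X,E)\subset K^r$. It is clear that (\ref{bundle.thm}.2) implies (\ref{bundle.thm}.1).

If $X=\p^n$ and there is a surjection $\lambda:E\to\o(1)$, then in affine coordinates $\lambda(V)\subset k(x_1,\dots,x_{n-1})+kx_n$. So $V$ is conical, and (\ref{bundle.thm}.1) fails by (\ref{U.thm}.1).

If (\ref{bundle.thm}.3) holds then, by (\ref{linear.lem}) and (\ref{exception.lem}), $V$ is not conical and has no constant quotient. So (\ref{bundle.thm}.2) follows from (\ref{U.thm}.2). \qed
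\end{say}

The next lemma identifies the exceptional bundles. For very ample line bundles, compare \cite[Lem.26]{Kol24}.

\begin{lem}\label{exception.lem} Let $X,E$ be as in Theorem~\ref{bundle.thm}, $V=H^0(X,E)$, and $\lambda:K^r\to K$ a nonzero linear form. Then $\lambda(V)\not\subset k$. If $K=F(x)$ as in (\ref{conical.defn}) and $\lambda(V)\subset F+kx$, then $X\cong\p^n$ and $\o_{\p^n}(1)$ is a quotient of $E$.
\end{lem}

Proof. The form $\lambda$ gives a rational section of $\proj_X\sym E\to X$. Let $p:\tilde X\to X$ be the normalization of its closure, and $\tilde L$ the pull-back of the tautological bundle. Then $\tilde L$ is an ample quotient of $p^*E$, generated by $\lambda(V)$. So $\lambda(V)$ gives a finite morphism from $\tilde X$ to a projective space. In particular $\dim\lambda(V)\geq2$.

Assume that $\lambda(V)\subset F+kx$. Since $F$ has transcendence degree $n-1$, we have $\lambda(V)\not\subset F$. After adding an element of $F$ to $x$, we can write $\lambda(V)=W\oplus kx$, where $0\neq W\subset F$ gives a generically finite map on $F$. Both $\tilde X$ and the cone $C(Z,M)$ of (\ref{norm.say}) are the normalization in $K$ of the image under $\lambda(V)$. Thus $(\tilde X,\tilde L)\cong\bigl(C(Z,M),\o(1)\bigr)$.

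The cone is obtained from $\p_Z(\o_Z{\oplus}M)$ by contracting a section to a point, so its Picard group is generated by $\o(1)$. Hence the pull-back of an ample bundle by $p$ is ample. So $p$ is finite and birational, thus an isomorphism.

Therefore the vertex is a smooth point, and $\oplus_mH^0(Z,M^m)$ is a polynomial ring on homogeneous generators. Away from the origin its spectrum is a $\gm$-torsor over $Z$, so all the generators have degree 1. Thus $(X,\tilde L)\cong(\p^n,\o(1))$. \qed

\begin{say}[Proof of Theorem~\ref{affine.thm}]\label{affine.pf}
The sections $V=H^0(X,E)$ give a morphism $\psi$ from $X$ to a Grassmannian. It is finite, since $E$ is not trivial on any curve.

We first check that $G$ is linear. An element of $Z(G)$ commutes with $V\rtimes T$, so it acts semilinearly on $K^r$ and fixes every element of $V$. It is thus determined by the induced birational map of $X$, and $\psi$ is invariant under this map. So $Z(G)$ is finite, and $G=G_{\aff}$.

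Now (\ref{flag.prop}) applies, and $s=1$ by irreducibility. Thus
$$
G=R\rtimes G_0.\eqno{(\ref{affine.pf}.1)}
$$
The $G_0$-equivariant surjection $R\otimes_kK\to K^r$ gives an equivariant rational map from $X$ to the Grassmannian of $r$-dimensional quotients of $R$. It is generically finite, because $\psi$ factors through it. Let $X'$ be the normalization in $K$ of its closed image, and $E'$ the pull-back of the universal quotient bundle. Then $G_0$ acts regularly on the pair $(X',E')$, and $V\subset R\subset H^0(X',E')$. So $G$ acts regularly on $\p_{X'}(\o_{X'}{\oplus}E')$. \qed
\end{say}

\begin{say}[Proof of Corollary~\ref{kol.cor}]\label{kol.pf}
Since $E$ is ample,
$$
\aut^\circ\bigl(\p_X(\o_X{\oplus}E)\bigr)=H^0(X,E)\rtimes\aut^\circ(X,E).\eqno{(\ref{kol.pf}.1)}
$$
Indeed, the left hand side acts on $X$, by Blanchard's lemma. A translate of the hyperplane at infinity is given by a nonzero map $\o_X{\oplus}E\to\eta$, where $\eta$ is a numerically trivial line bundle. Such a map vanishes on $E$, so the hyperplane is invariant, and (\ref{kol.pf}.1) follows.

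Now $G_0\supset\aut^\circ(X,E)$ acts irreducibly, so $G=R\rtimes G_0$ is linear by (\ref{affine.pf}). By maximality the image of $G_0$ in $\bir(X)$ is $H$, so $G_0$ acts regularly on $X$. Let $E''$ be the reflexive hull of the subsheaf $\o_X\cdot R\subset K^r$. Then $G_0$ acts on $E''$, and $R\subset H^0(X,E'')$. Since $E$ is globally generated, $E\subset E''$. Both sheaves are reflexive and invariant under $\aut^\circ(X,E)$, so they agree outside an $H$-invariant divisor. If $r=1$ then $E''$ is a line bundle, hence of the form $E(D)$. \qed
\end{say}

\begin{say}[Proof of Corollary~\ref{max.cor}]
Assume (\ref{max.cor}.1--2), and let $G$ be a connected, algebraic group containing $\aut^\circ\bigl(\p_X(\o_X{\oplus}L)\bigr)$. By (\ref{kol.pf}), $G=R\rtimes G_0$, where $R\subset H^0\bigl(X,L(D)\bigr)=H^0(X,L)$. Both $G_0$ and its subgroup $\aut^\circ(X,L)$ act on $L(D)$, map onto $H$, and contain the scalars. So they are equal, and $G=\aut^\circ\bigl(\p_X(\o_X{\oplus}L)\bigr)$.

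If (\ref{max.cor}.2) fails for some $D$, then $H^0\bigl(X,L(D)\bigr)\rtimes\aut^\circ(X,L)$ is a larger group.

Finally assume that $H\subsetneq H'\subset\bir(X)$, where $H'$ is connected and linear. Let $X'$ be the smooth locus of a normal, projective model on which $H'$ acts regularly. Then $X$ and $X'$ have a common, dense, $H$-invariant open subset $X^\circ$. Extend $L|_{X^\circ}$ to a line bundle $L'$ on $X'$ such that $H^0(X,L)\subset H^0(X',L')$; the latter is finite dimensional. The group $H'$ preserves the class of $L'$. So the automorphisms of $(X',L')$ lying over $H'$ form a connected, algebraic group $\tilde H'$. It is the extension of $H'$ by $\gm$ obtained by pulling back $\GL\to\PGL$ along the action of $H'$ on $|L'|$.

Each $g\in\aut^\circ(X,L)$ differs from an element of $\tilde H'$ by a unit on $X^\circ$. The order of this unit along a divisorial component of $X'\setminus X^\circ$ gives a homomorphism $\aut^\circ(X,L)\to\z$. It is zero, since a connected, linear group is generated by subgroups that are divisible or torsion. Thus $\aut^\circ(X,L)\subset\tilde H'$, and $H^0(X',L')\rtimes\tilde H'$ is strictly larger than $\aut^\circ\bigl(\p_X(\o_X{\oplus}L)\bigr)$. \qed
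\end{say}

\end{document}
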